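# Neutrino asymmetry around a Kerr black hole in a thermal bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating black hole absorbs neutrinos and antineutrinos unequally. I compute the renormalised net density that results, for a free massless neutrino on any subextremal Kerr background with an incoming bath at any temperature $T\ge0$. In the Carter frame it is exactly $F(\theta)/\sqrt{\Delta\Sigma}$ at every radius, the ergoregion included, with $F$ determined by the greybody factors and angular harmonics. In a hot bath, $F/T^2\to-aP(\theta)\cos\theta/48$ in every smooth angular average, where $P$ is an explicit positive integral over the photon shell. Antineutrinos dominate in the hemisphere into which the spin points, and the two hemispheres cancel exactly.

---

A fermion near a rotating black hole feels the rotation through its spin. Since neutrinos and antineutrinos have opposite helicities, the hole can separate them. Mukhopadhyay [1] proposed that the axial part $B_a$ of the spin connection acts as a chemical potential and gives a net density $n\sim B_0T^2$. The proposal has recently been applied to primordial black holes in the hot Universe [2]. However, $B_a$ depends on the tetrad, and McDonald and Shore [3] objected that it cannot determine a physical asymmetry.

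Related covariant effects are known. Vilenkin [4] and Leahy and Unruh [5] found a north–south asymmetry in the Hawking flux at infinity. Casals et al. [6] gave mode expressions for the current at finite radius and evaluated differences between states numerically, without renormalising. The helicity dependence of absorption was studied numerically for bosons by Leite, Dolan and Crispino [7], who fitted its $1/\omega$ term on the axis. Oancea [8] obtained helicity-dependent shadows from the spin Hall ray equations, and Ref. [9] compares a spinoptical shadow area with the electromagnetic cross section at first order in the spin.

Here I obtain the renormalised density itself, and then its $T^2$ coefficient for all spins and latitudes. The mode formalism is that of Refs. [6,10]. The new steps are the treatment of renormalisation and the evaluation of the high-frequency helicity asymmetry from the wave equation, without expanding in the spin.

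In units $G=c=\hbar=k_B=1$, the Kerr metric is

$$ds^2=\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2-\frac\Sigma\Delta dr^2-\Sigma\,d\theta^2-\frac{\sin^2\theta}\Sigma\big[(r^2+a^2)d\phi-a\,dt\big]^2,\tag{1}$$

with $\Delta=r^2-2Mr+a^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $0<a<M$. Put $\ell=\sqrt{M^2-a^2}$. The horizon has radius $r_+=M+\ell$, angular velocity $\Omega_H=a/(r_+^2+a^2)$ and temperature $T_H=\ell/[2\pi(r_+^2+a^2)]$. The Carter frame is

$$e_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}},\quad e_1=\frac{\partial_\theta}{\sqrt\Sigma},\quad e_2=\frac{\partial_\phi+a\sin^2\theta\,\partial_t}{\sqrt\Sigma\,\sin\theta},\quad e_3=\sqrt{\frac\Delta\Sigma}\,\partial_r .$$

A left-handed field $\psi$ has frame currents $J^{(0)}=\psi^\dagger\psi$ and $J^{(i)}=-\psi^\dagger\sigma_i\psi$. Up to a phase depending only on $r$ and $\theta$, write $\psi=(\Delta\Sigma\sin^2\theta)^{-1/4}u$. The Weyl equation becomes $(e_0-\sigma_ie_i)u=0$. It separates [6,10] for

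$$u=\frac{e^{-i\omega t+im\phi}}{2\pi}\begin{pmatrix}R_1S_1\\R_2S_2\end{pmatrix},\qquad m\in\mathbb Z+\tfrac12 .$$

Set $r=M+\ell\cosh s$, and let a prime denote $d/ds$. The separated equations are

$$DS=\lambda S,\qquad D=-i\sigma_1\partial_\theta+\sigma_2W,\qquad W=\frac m{\sin\theta}-a\omega\sin\theta,\tag{2}$$

$$R'=-i\lambda\sigma_3(p+\sigma_1)R,\qquad p=\frac K{\lambda\sqrt\Delta},\qquad K=(r^2+a^2)\omega-am.\tag{3}$$

The eigenvalues are simple and nonzero, and $\sigma_3$ reverses their sign. Modes are labelled by $\lambda>0$, with $\int|S_1|^2d\theta=\int|S_2|^2d\theta=1$.

The "in" mode has $|R_1|\to1$ at infinity and $R_2\to0$ at the horizon. The "up" mode has $|R_2|\to1$ at the horizon and $R_1\to0$ at infinity. The Wronskian relations give, at every radius,

$$|R_1|^2-|R_2|^2=+\Gamma\ \ \text{(in)},\qquad |R_1|^2-|R_2|^2=-\Gamma\ \ \text{(up)},\tag{4}$$

where $0\le\Gamma\le1$ is the greybody factor. The substitution

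$$(\omega,m,S,R)\to(-\omega,-m,\sigma_1S,\sigma_3\bar R)\tag{5}$$

preserves the equations, $\lambda$, $\Gamma$ and the type of mode.

A hole immersed in a bath of zero chemical potential is described by the symmetrised two-point function

$$G(x,x')=\int_{-\infty}^\infty d\omega\sum_{m,\lambda}\ \sum_{k=\rm in,up}\big(f_k-\tfrac12\big)\psi_k(x)\psi_k(x')^\dagger,\tag{6}$$

$$f_{\rm in}=\frac1{e^{\omega/T}+1},\qquad f_{\rm up}=\frac1{e^{(\omega-m\Omega_H)/T_H}+1}.$$

For $T=0$ this is the Unruh state, which is Hadamard for every $a<M$ [11].

To control the mode sums I need three estimates. Take $\omega>0$, and write $N=R^\dagger R$ and $p_0=\inf_s p$. The positive constants $C,c$ depend only on $M$, $a$ and a number $0<\epsilon\le\frac12$.

- **(A)** Both modes satisfy $N\le C(1+\lambda)^2$ everywhere.
- **(B)** If $p_0\le1-\epsilon$, then $\Gamma\le Ce^{-c\lambda}$. If $p_0\le\frac12$, the in mode also satisfies $N\le Ce^{-c\lambda}$ for $r\le\lambda/4\omega$.
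- **(C)** If $p_0\ge1+\epsilon$, then $1-\Gamma\le C/\omega^2$.

The proofs begin with the size and shape of $p$. The term $a\omega\sin\theta$ in (2) moves each eigenvalue by at most $a\omega$ from its value $j+\frac12$ at $a=0$, where $j\ge|m|$. Hence there are $O((1+\omega+\Lambda)^2)$ modes with $\lambda\le\Lambda$. Also $|m|\le\lambda+a\omega$, so

$$r^2\omega-a\lambda\le K\le(r^2+2a^2)\omega+a\lambda.\tag{7}$$

For a sufficiently small constant $\eta>0$, it follows that

$$\begin{aligned}
\lambda\le M\omega/3&\ \Rightarrow\ p_0\ge2,\\
\lambda\ge50M\omega&\ \Rightarrow\ p_0\le\tfrac12,\\
K(r_+)\le\eta\omega&\ \Rightarrow\ \lambda\ge M\omega/2\ \text{ and }\ p_0\le\tfrac12 .
\end{aligned}\tag{8}$$

The first line uses $\sqrt\Delta\le r$. For the second, evaluate $p$ at $r=4M$. For the third, use (7) at $r_+$ and then evaluate at $r^2=r_+^2+\eta$, where $p\le C\sqrt\eta$.

Differentiation gives

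$$p'=\frac{2r\omega}\lambda-p\coth s,\qquad p''=p\Big(\frac{r-M}r+\frac1{\sinh^2s}\Big)-p'\Big(\coth s-\frac{\sqrt\Delta}r\Big).\tag{9}$$

Every critical point is therefore a positive nondegenerate minimum, and there is at most one. Further, $|p|\to\infty$ at both ends, except that $p(0)=0$ when $K(r_+)=0$.

Where $p\le-1$, one has $p'\ge1$. Where $p\ge1$ and $|p'|\le c_1=\ell/3r_+$, Eq. (9) and $\coth s\le1+1/\sinh s$ give $p''\ge c_1$. Thus on an interval where $1\le|p|\le1+\delta$, the slope is at least $c_1$ in modulus outside a single subinterval, on which $p$ is uniformly convex. For $\delta\le1$, the whole interval has length at most $C\sqrt\delta$.

Where $|p|>1$, put $\tanh\beta=1/p$, $\kappa=\lambda/\sinh\beta$ and $Y=e^{\beta\sigma_1/2}R$. Then (3) becomes

$$Y'=\big(-i\kappa\sigma_3+\tfrac12\beta'\sigma_1\big)Y,\tag{10}$$

so $|(\ln|Y|)'|\le|\beta'|/2$. For all $p$, Eq. (3) also gives

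$$|N'|\le2\lambda N,\qquad N''=4\lambda^2\big(N+pR^\dagger\sigma_1R\big)\ge4\lambda^2(1-|p|)N.\tag{11}$$

To prove (A), take $\delta=(1+\lambda)^{-2}$. A point with $|p|\ge1+\delta$ is joined to one end by an interval on which $\beta$ is monotone. At that end $\beta=0$ and $N\le2$, so (10) gives $N\le2e^{2|\beta|}\le6/\delta$ at the point. Crossing the layer $1\le|p|\le1+\delta$ costs at most the bounded factor $e^{C\lambda\sqrt\delta}$. In the barrier $|p|\le1$, the function $N$ is convex and is bounded by its end values.

To prove (B), note that (7) and (9) give $p'\le4$ wherever $0\le p\le1$. The interval on which $p$ rises from $1-\epsilon$ to $1-\epsilon/2$ thus has length at least $\epsilon/8$, and on it $N''\ge2\epsilon\lambda^2N$. At its midpoint $s_*$, comparison with a hyperbolic cosine gives

$$\Gamma\le N(s_*)\le\frac{C(1+\lambda)^2}{\cosh(\epsilon\sqrt{2\epsilon}\,\lambda/16)} .$$

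The in mode has $N(0)=\Gamma$. Repeating the proof of (A) from this starting value shows that $N$ is exponentially small for all $s\le s_*$. For $\epsilon=\frac12$, the conditions $p'\ge0$ and $p\ge\frac12$ at $s_*$ imply $r(s_*)\ge\lambda/4\omega$.

To prove (C), observe that (8) now forces $\lambda\le50M\omega$ and $K\ge c\,\omega r^2$. Both $Y$ and the total variation of $\beta$ are bounded. The function $\gamma=\beta'/(4i\kappa)$ satisfies

$$|\gamma|=\frac{|p'|}{4\lambda(p^2-1)^{3/2}}\le C\lambda\Big(\frac{r\omega\Delta^{3/2}}{K^3}+\frac{r\sqrt\Delta}{K^2}\Big)\le\frac C\omega,$$

and it vanishes at both ends. Since $\gamma^2$ is a rational function of $e^s$ of bounded degree, the total variation of $\gamma$ is also at most $C/\omega$. By (10), the combination $Z=Y_2+\gamma Y_1$ obeys

$$Z'-i\kappa Z=\gamma'Y_1+\tfrac12\gamma\beta'Y_2 .$$

For the in mode, $Z(0)=0$ and $|Z(\infty)|^2=1-\Gamma$. Integration gives (C).

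The angular harmonics and their derivatives are polynomially bounded in $\omega$ and $\lambda$, by elliptic regularity. The bath contribution $G-G|_{T=0}$ contains only in modes, with weights of modulus at most $e^{-|\omega|/T}$. By (A), (B) and (8), it converges with all derivatives on compact subsets of the exterior. The state is therefore Hadamard for every $T$.

Since $K(r_+)=(r_+^2+a^2)(\omega-m\Omega_H)$, the same estimates give

$$|f_{\rm in}-f_{\rm up}|\,\Gamma\le Ce^{-c(\omega+\lambda)}\qquad(\omega>0),\tag{12}$$

where the constants may now depend on $T$.

I can now compute the asymmetry. The renormalised currents are

$$n\equiv\langle J^{(0)}\rangle={\rm tr}\,(G-H)(x,x),\qquad\langle J^{(2)}\rangle=-{\rm tr}\,\sigma_2(G-H)(x,x).$$

The Hadamard subtraction $H$ is obtained by applying the opposite-handed Weyl operator to the time-symmetric parametrix of the product of the two Weyl operators [12]. That parametrix is constructed locally from the coefficients of the product.

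Consider the isometry $\iota:(t,\phi)\to(-t,-\phi)$, which was applied to the scalar stress tensor in Ref. [13]. It reverses $e_0,e_2$ and fixes $e_1,e_3$, so on the frame it is minus a rotation by $\pi$ about $e_2$. Consequently the map $\psi\to\sigma_2\psi\circ\iota$ anticommutes with both Weyl operators and commutes with their product. Writing $\tilde X(x,x')=\sigma_2X(\iota x,\iota x')\sigma_2$ for any kernel $X$, one has $\tilde H=-H$. Coincidence values do not depend on $t$ or $\phi$, and therefore

$$2n={\rm tr}\,(G+\tilde G)(x,x),\qquad2\langle J^{(2)}\rangle=-{\rm tr}\,\sigma_2(G+\tilde G)(x,x).\tag{13}$$

The subtraction has dropped out.

Relabel the modes in $\tilde G$ by (5). The weight $f_k-\frac12$ changes sign, and the spinor becomes $i(\bar R_2S_1,\bar R_1S_2)$, with the original Fourier factor. By (A), the sums converge as distributions in the time and angular variables, locally uniformly in the radii. One may thus set the two radii equal term by term.

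The off-diagonal entries of $G+\tilde G$ then cancel. The diagonal entries carry the factor

$$\big(|R_1|^2-|R_2|^2\big)\ {\rm diag}\big(S_1(\theta)\bar S_1(\theta'),\,-S_2(\theta)\bar S_2(\theta')\big).$$

By (4), the in and up modes combine with weight $(f_{\rm in}-f_{\rm up})\Gamma$. By (12), the resulting sum converges absolutely, so the points can be brought together. Negative and positive frequencies contribute equally to the trace. Hence, **for all $r>r_+$ and all $T\ge0$,**

$$\boxed{\,n(r,\theta)=\frac{F(\theta)}{\sqrt{\Delta\Sigma}},\qquad\langle J^{(2)}\rangle=0,\,}\tag{14}$$

$$F(\theta)=\frac1{4\pi^2\sin\theta}\int_0^\infty d\omega\sum_{m,\lambda}(f_{\rm in}-f_{\rm up})\,\Gamma\,\big(|S_1|^2-|S_2|^2\big).\tag{15}$$

Any other observer at fixed $r$ and $\theta$ measures (14) multiplied by the Lorentz factor relative to $e_0$. At $T=0$, Eq. (15) is the Leahy–Unruh lepton flux per unit solid angle. That flux at infinity thus fixes the density all the way down to the horizon.

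The reflection $\theta\to\pi-\theta$ turns $D$ into $\sigma_2D\sigma_2$, so $|S_1(\pi-\theta)|=|S_2(\theta)|$ and $F$ is odd about the equator. Since $\sqrt{-g}\,\langle J^t\rangle=(r^2+a^2)F\sin\theta/\Delta$, every radial shell carries exactly zero net lepton number.

Now consider a hot bath, $MT\gg1$. For a smooth function $w$ of $\cos\theta$, define

$$A(\omega)=\sum_{m,\lambda}\Gamma\int_0^\pi w\,\big(|S_1|^2-|S_2|^2\big)d\theta={\rm Tr}\,(w\sigma_3\Gamma).$$

The trace runs over all $m$ and both signs of the eigenvalue, with $\Gamma$ extended evenly. Then

$$\int_0^\pi wF\sin\theta\,d\theta=\frac1{4\pi^2}\int_0^\infty f_{\rm in}A\,d\omega+\text{a term independent of }T.\tag{16}$$

Although $O(\omega^2)$ modes are absorbed, $A$ is only $O(\omega)$. The cancellation can be made explicit for each mode. From (2),

$$\{D,w\sigma_3\}=-w_\theta\sigma_2,\qquad\{D,w_\theta\sigma_2\}=2Ww_\theta+w_{\theta\theta}\sigma_3 .$$

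In a normalised eigenvector, these give

$$\langle w\sigma_3\rangle=-\frac{\langle2Ww_\theta+w_{\theta\theta}\sigma_3\rangle}{4\lambda^2}.\tag{17}$$

For $\lambda$ of order $\omega$ this is $O(1/\omega)$, so the leading approximation to $\Gamma$ suffices. Small eigenvalues need separate treatment.

The operator $D$ is the Dirac operator of the unit sphere in the magnetic potential $a\omega\sin^2\theta\,d\phi$. Its square is

$$D^2=\nabla^*\nabla+\tfrac12-2a\omega\cos\theta\,\sigma_3.\tag{18}$$

Write the kinetic momentum as $(W,p_\theta)=\omega b(\cos\alpha,\sin\alpha)$, so that $m/\omega$ has symbol $\xi=\sin\theta\,(b\cos\alpha+a\sin\theta)$. I use two standard consequences of semiclassical functional calculus [14].

First, for smooth compactly supported $\chi$, the operator $\chi(D^2/\omega^2)$ has symbol $\chi(b^2)+\omega^{-1}\chi_{b^2}\,q+O(\omega^{-2})$. Here $\chi_{b^2}=d\chi/d(b^2)$, and $q$ is the subprincipal symbol of $D^2/\omega^2$.

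Second, the joint Weyl law holds:

$${\rm Tr}\big[v(\theta)\,g(m/\omega,D^2/\omega^2)\big]=\frac{\omega^2}{2\pi^2}\int d\Omega\,b\,db\,d\alpha\ v\,g(\xi,b^2)+o(\omega^2).\tag{19}$$

In (19), $v$ is smooth on the sphere, and $g$ is bounded, compactly supported and continuous outside a set of zero phase-space volume.

Choose $\chi(b^2)$ equal to one for $b\le M/6$ and zero for $b\ge M/3$. By (18), $q$ is $-2a\cos\theta\,\sigma_3$ plus a spin-connection term odd in the kinetic momentum. The odd term integrates to zero, and $\int b\,db\,d\alpha\,\chi_{b^2}=-\pi$. Therefore

$${\rm Tr}\,(w\sigma_3\chi)=\frac{a\omega}\pi\int d\Omega\,w\cos\theta+O(1).\tag{20}$$

This is the local index density of $D$.

It remains to evaluate ${\rm Tr}[w\sigma_3(\Gamma-\chi)]$. Modes with $\lambda\le M\omega/6$ contribute $O(1)$, by (C) and (8). Modes with $\lambda\ge50M\omega$ contribute an exponentially small amount, by (B). For the others, identify $\lambda/\omega$ with $b$ in phase space. Then

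$$p-1=\frac{\Sigma-bQ}{b\sqrt\Delta},\qquad Q=\sqrt\Delta+a\sin\theta\cos\alpha .$$

Thus $p_0-1$ has the sign of $b_c-b$, where

$$b_c(\theta,\alpha)=\min_{r>r_+,\ Q>0}\ \frac\Sigma Q.\tag{21}$$

The minimum is attained, because $Q/\Sigma$ has infinite positive slope at $r_+$ and tends to $0^+$ at infinity. Its location $r_c$ is the minimum of $p$ at $b=b_c$. By (9) it is unique and nondegenerate, so $r_c$ and $b_c$ are smooth. The curve $b=b_c$ is the edge of the shadow, and $r_c$ is the radius of the corresponding spherical photon orbit.

By (B) and (C), $\Gamma$ tends uniformly to the indicator of $p_0>1$ outside the strip $|p_0-1|<\epsilon$. By (19), the number of modes in the strip, divided by $\omega^2$, vanishes when $\omega\to\infty$ and then $\epsilon\to0$. Each of them contributes $O(1/\omega)$. The $w_{\theta\theta}$ term in (17) contributes $O(1)$ in total. Hence (17) and (19) give

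$${\rm Tr}\,[w\sigma_3(\Gamma-\chi)]=-\frac\omega{4\pi^2}\int d\Omega\,w_\theta\oint b_c\cos\alpha\,d\alpha+o(\omega),$$

where $\chi$ has disappeared on integrating over $\alpha$. Adding (20) and integrating by parts,

$$\lim_{\omega\to\infty}\frac A\omega=\frac1{4\pi^2}\int d\Omega\,w\Big[(\partial_\theta+\cot\theta)\oint b_c\cos\alpha\,d\alpha+4\pi a\cos\theta\Big].\tag{22}$$

The bracket can be put in a form whose sign is evident. Since (21) is stationary in $r$, one has at $r_c$

$$\partial_\theta b_c=-\frac{a\cos\theta}Q(2a\sin\theta+b_c\cos\alpha),\qquad\partial_\alpha b_c=\frac{ab_c\sin\theta\sin\alpha}Q,\qquad2\sqrt\Delta=b_c\Big(1-\frac M{r_c}\Big).$$

In the $\cot\theta$ term, use $\oint b_c\cos\alpha\,d\alpha=-\oint\partial_\alpha b_c\sin\alpha\,d\alpha$. The bracket becomes

$$-a\cos\theta\oint\Big(\frac{b_c+2a\sin\theta\cos\alpha}Q-2\Big)d\alpha=-a\cos\theta\oint\frac{b_c-2\sqrt\Delta}Q\,d\alpha=-2\pi aP\cos\theta,$$

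where

$$\boxed{\,P(\theta)=\frac M{2\pi}\int_0^{2\pi}\frac{b_c^2\,d\alpha}{r_c\,(r_c^2+a^2\cos^2\theta)}\,}.\tag{23}$$

The stationarity condition gives $b_c<2r_c$, so $0<P<4$.

Thus $A/\omega\to-a\int wP\cos\theta\sin\theta\,d\theta$. Since $A$ is locally bounded, $|A|\le C(1+\omega)$. Dominated convergence in (16), together with $\int_0^\infty\omega f_{\rm in}\,d\omega=\pi^2T^2/12$, now gives

$$\lim_{T\to\infty}\frac1{T^2}\int_0^\pi wF\sin\theta\,d\theta=-\frac a{48}\int_0^\pi wP\cos\theta\sin\theta\,d\theta\tag{24}$$

for every smooth $w$. In this sense, **at every exterior radius and for every $0<a<M$,**

$$\boxed{\,n\simeq-\frac{a\,T^2\,P(\theta)\cos\theta}{48\sqrt{\Delta\Sigma}}\,}.\tag{25}$$

Equation (14) holds pointwise. For (25) I have proved convergence of all smooth angular averages of $\sqrt{\Delta\Sigma}\,n/T^2$, and I do not claim pointwise convergence in $\theta$.

The calculation also determines the absorption asymmetry. For a beam arriving from direction $\theta$, the neutrino cross section is $\sigma_\nu=2\pi\sum\Gamma|S_1|^2/(\omega^2\sin\theta)$, and $\sigma_{\bar\nu}$ has $S_2$ in place of $S_1$. In the same averaged sense,

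$$\omega(\sigma_\nu-\sigma_{\bar\nu})\to-2\pi aP(\theta)\cos\theta.\tag{26}$$

The counter-rotating helicity is absorbed more strongly, as was found numerically for bosons [7].

For slow rotation, $r_c\to3M$ and $b_c^2\to27M^2$, so $P\to1$. On the axis, at any spin,

$$P(0)=\frac{2M}{r_0-M},\qquad r_0^3-3Mr_0^2+a^2r_0+a^2M=0,$$

where $r_0$ is the root outside the horizon. This tends to $\sqrt2$ as $a\to M$.

To estimate the size of the effect, divide (25) by the bath density $n_\nu=3\zeta(3)T^3/4\pi^2$. For $a=0.9M$, one has $r_0\approx2.56M$ and $P(0)\approx1.28$. In a northern polar cap at $r=3M$, the leading term is then $n/n_\nu\approx-0.04/(MT)$. At $T=10$ MeV its magnitude is about $2\times10^{-19}$ for a hole of three solar masses, and about $10^{-3}$ for a primordial hole of $10^{18}$ g. These figures are per flavour and assume an isotropic bath with a mean free path much longer than $r$.

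The $T^2$ scaling proposed in Ref. [1] therefore survives for black holes, with a coefficient set by the photon shell in place of the local $B_0$. In the states (6), a nonzero density requires that (i) the hole rotates, (ii) it absorbs modes whose occupation differs from that of the modes it emits, and (iii) the point lies off the equatorial plane. For a sufficiently hot bath these conditions also suffice, in any fixed smooth average with nonnegative weight within one hemisphere. Since the hemispheres cancel at every temperature, this mechanism separates lepton number in space, and summing it over black holes yields no net asymmetry.
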